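\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
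\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Circulant quivers and stable pairs]{Circulant quivers, stable pairs on elliptic curves, and mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we identify an infinite family of Fano manifolds which are mirror to quivers drawn on a torus. Let $Q$ be the quiver with vertex set $\Z/n$ and arrows $i\to i+k$ and $i\to i+1-k$, where $2\le k<n$ and $k(2k-1)$ is coprime to $n$. We show that the singular toric Fano variety $Y(\F_Q)$ of the \emph{root polytope} of $Q$ is smoothable. Its smoothing is the Fano moduli space $X$ of \emph{stable pairs} of rank $k$ and degree $n$ on an elliptic curve. This is a genus one counterpart of the Gelfand--Tsetlin degeneration of the Grassmannian. We deduce that the quantum period of $X$ is the period of the Laurent polynomial of $Q$. The degeneration comes from an explicit SAGBI basis of the Cox ring of $X$, which consists of determinants of theta functions indexed by the oriented cycles of the dual quiver. Finally we prove that the condition on $2k-1$ is necessary for smoothability, apart from projective spaces and intersections of quadrics.
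\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{root polytope} $\Root(Q)$ of a quiver $Q$ is the convex hull of the vectors $e_j-e_i$, one for each arrow $i\to j$. Rietsch and Williams \cite{RW} studied the toric variety $Y(\F_Q)$ of its face fan. They showed that for strongly connected $Q$ this is a terminal Gorenstein Fano variety with a small resolution. Their motivation was mirror symmetry for the Laurent polynomial
\[
S_Q=\sum_{i\to j} z_j/z_i .
\]
Whenever a Fano manifold degenerates to $Y(\F_Q)$, one expects $S_Q$ to compute its quantum period. This raises the question of which Fano manifolds arise in this way.

The model examples are Grassmannians and flag varieties \cite{GL,BCKS}, whose quivers are pieces of the square grid in the plane. Related constructions for quiver flag varieties appear in \cite{Ka}, and Altmann and van Straten \cite{AvS} studied smoothings in codimension three of toric quiver varieties. In this paper we replace the plane by a torus. The Fano manifolds which then appear are moduli spaces attached to an elliptic curve.

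Throughout the paper, $k$ and $n$ are coprime integers with $2\le k<n$.

\begin{definition}
The \emph{circulant quiver} $Q=Q_{n,k}$ has vertex set $\Z/n$, and arrows $i\to i+k$ and $i\to i+1-k$ for every $i$. We call $(n,k)$ \emph{admissible} if $2k-1$ is also coprime to $n$.
\end{definition}

\begin{definition}[\cite{Br,Th}]\label{def:stable}
Let $E$ be a complex elliptic curve, and write $\mu=\deg/\rk$. A \emph{pair} $(V,\phi)$ is a vector bundle $V$ on $E$ with a nonzero section $\phi$. For $\tau\in\R$, the pair is \emph{$\tau$-stable} if
\begin{enumerate}
\item $\mu(W)<\tau$ for every nonzero subbundle $W\subseteq V$; and
\item $\mu(V/W)>\tau$ for every proper subbundle $W$ with $\phi\in H^0(W)$.
\end{enumerate}
For admissible $(n,k)$, we let $X_{n,k}(E)$ be the moduli space of $\tau$-stable pairs of rank $k$ whose determinant is a fixed line bundle of degree $n$, where $\tau=2n/(2k-1)$.
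\end{definition}

Our main results are as follows. We write $E_q=\C^*/q^{\Z}$.

\begin{mainthm}\label{thm:A}
Let $(n,k)$ be admissible. Then $X_{n,k}(E)$ is a Fano manifold of dimension $n-1$ and Picard rank two, and these manifolds degenerate to $Y(\F_Q)$. More precisely, there are an integer $N\geq 1$ and a flat projective family $\X$ over a disc, smooth away from the origin, such that $\X_0=Y(\F_Q)$, and $\X_t\cong X_{n,k}(E_{t^N})$ for all but countably many real $t>0$ in the disc.
\end{mainthm}

Theorem~\ref{thm:A} appears as Proposition~\ref{p:Fano} and Theorem~\ref{t:family}. It leads to the following mirror theorem, which we prove in Section~\ref{s:mirror}. A \emph{circulation} on a quiver is a labeling $c$ of the arrows by nonnegative integers such that inflow equals outflow at each vertex. We write $|c|$ for the sum of the labels.

\begin{mainthm}\label{thm:B}
Let $(n,k)$ be admissible and let $E$ be any elliptic curve. Then $X=X_{n,k}(E)$ contains a monotone Lagrangian torus with disc potential $S_Q$. For $d\ge2$, the genus zero descendant invariant of $X$ in anticanonical degree $d$ is
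\[
\langle \psi^{d-2}\,\mathrm{pt}\rangle_{d}
=\frac{1}{d!}\bigl(\text{constant term of }S_Q^{\,d}\bigr)
=\sum_{|c|=d}\ \prod_{a}\frac1{c(a)!},
\]
where $c$ runs over the circulations on $Q$ and $a$ runs over the arrows.
\end{mainthm}

For Grassmannians, the toric degeneration comes from the fact that the Pl\"ucker coordinates form a SAGBI basis. Our proof of Theorem~\ref{thm:A} rests on an elliptic version of this fact. Let $Q^\vee$ be the quiver on $\Z/n$ with arrows $i\to i+k-1$ and $i\to i+k$; it is dual to $Q$ on the torus. A circulation on $Q^\vee$ has \emph{class} $(m,l)$ if its labels on these two kinds of arrows add up to $m$ and $l$, respectively.

\begin{mainthm}\label{thm:C}
Let $(n,k)$ be admissible and let $X=X_{n,k}(E_q)$, where $q\in(0,1)$ lies outside a certain countable set. There is an isomorphism
\[
\Pic X\cong\Lambda:=\{(m,l)\in\Z^2\mid (k-1)m+kl\equiv0 \bmod n\}
\]
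under which $-K_X=(n,n)$, and $h^0(X,(m,l))$ is the number of circulations on $Q^\vee$ of class $(m,l)$. The Cox ring of $X$ is generated by explicit determinants of theta functions, one for each simple oriented cycle of $Q^\vee$.
\end{mainthm}

Theorem~\ref{thm:C} is the combination of Proposition~\ref{p:Cox} and Theorem~\ref{t:sagbi}. Our last result explains the role of admissibility.

\begin{mainthm}\label{thm:D}
For $Q=Q_{n,k}$, the variety $Y(\F_Q)$ is smoothable if and only if $\gcd(2k-1,n)\in\{1,n/2,n\}$. In the last two cases it is, respectively, a complete intersection of quadrics and a projective space.
\end{mainthm}

\begin{example}
For $k=n-1$, we will see that $X_{n,k}(E)$ is the Fano model of the blow-up of $\PP^{n-1}$ along an elliptic normal curve. For $n=4$ and $n=5$ it is this blow-up itself. The constant terms of the powers of $S_Q$ begin $1,0,4,24,60$ and $1,0,0,30,120,240$, respectively.
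\end{example}

We note that the threefold in this example falls under Galkin's classification of small toric degenerations \cite{Ga}. The birational geometry of stable pairs goes back to Thaddeus \cite{Th}, and in genus one it was studied by Polishchuk \cite{Po}. The results closest in spirit to ours are the mirrors of Belmans, Galkin and Mukhopadhyay for moduli of rank two bundles in higher genus \cite{BGM}, and the SAGBI bases of Sturmfels and Xu for blow-ups of projective space in points \cite{SX}. To our knowledge, the relation between stable pairs and circulant quivers is new. Our methods require $k$ to be coprime to $n$, and we do not classify the smoothable $Y(\F_Q)$ for arbitrary quivers.

The paper is organized as follows. In Section~\ref{s:quiver} we describe $Y(\F_Q)$ by means of circulations on $Q^\vee$. In Section~\ref{s:pairs} we show that $X_{n,k}(E)$ is Fano, and that its Cox ring consists of the polynomials with prescribed multiplicity along an elliptic scroll. In Section~\ref{s:theta} we compute the limits of these polynomials as $q\to0$. In Section~\ref{s:applications} we deduce Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}.

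\section{Circulant quivers: relation to flows on a torus}\label{s:quiver}

\subsection{Preliminaries}
Let $n''\in\{2,\dots,n-1\}$ be the inverse of $k$ modulo $n$, and put
\[
k''=\frac{kn''-1}{n},\qquad k'=k-k'',\qquad n'=n-n'',\qquad p=n''-1 .
\]
These are positive integers, and
\begin{equation}\label{e:Farey}
k'n-kn'=kn''-k''n=k'n''-k''n'=1 .
\end{equation}
If $(n,k)$ is admissible then $n''\ge3$. For $\delta=(m,l)\in\Lambda$ we set
\[
j(\delta)=(pm-l)/n .
\]
Since $pk\equiv 1-k \bmod n$, the map $\delta\mapsto(m,j(\delta))$ is an isomorphism $\Lambda\to\Z^2$.

\subsection{Circulations on the dual quiver}
We call the arrows $i\to i+k-1$ of $Q^\vee$ \emph{horizontal}, and the arrows $i\to i+k$ \emph{vertical}. The map $(u,v)\mapsto(k-1)u+kv$ identifies $Q^\vee$ with the square grid on the torus $\R^2/\Lambda$. The class of a circulation is then its homology class in $H_1(\R^2/\Lambda)=\Lambda$.

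Let $\Sigma_\delta$ be the set of circulations of class $\delta$. For a circulation $c$, let $\xi_i$ and $\eta_i$ be its labels on the horizontal and vertical arrows starting at $i$, and put $x^c=\prod_i x_i^{\xi_i}$.

\begin{lemma}\label{l:window}
Let $\delta=(m,l)\in\Lambda$. The map $c\mapsto x^c$ is a bijection from $\Sigma_\delta$ to the set of monomials $\prod x_i^{\xi_i}$ of degree $m$ such that
\begin{equation}\label{e:window}
\xi_{i+k}+\xi_{i+2k}+\dots+\xi_{i+pk}\ge j(\delta)\qquad\text{for all } i\in\Z/n .
\end{equation}
\end{lemma}

\begin{proof}
Conservation at the vertex $i$ says that $\eta_{i-k}-\eta_i=\xi_i-\xi_{i+pk}$. As $k$ generates $\Z/n$, the solutions for given $\xi$ are $\eta_i=\xi_{i+k}+\dots+\xi_{i+pk}-j$, with $j$ a constant. The condition $\sum\eta_i=l$ means that $j=j(\delta)$, and $\eta_i\ge0$ is then \eqref{e:window}.
\end{proof}

\begin{lemma}\label{l:toric}
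The anticanonical ring of $Y(\F_Q)$ is the semigroup ring of $\bigsqcup_{s\ge0}\Sigma_{(sn,sn)}$. It is generated in degree $s=1$.
\end{lemma}

\begin{proof}
The circulation $\mathbf 1$ with all labels equal to $1$ has class $(n,n)$. So $c$ has class $(sn,sn)$ if and only if $c-s\mathbf 1$ is the boundary of an integral $2$-chain. If $f_i$ is the coefficient of the square with lower left corner $i$, this reads
\[
\xi_i=s+f_i-f_{i-k},\qquad \eta_i=s+f_{i+1-k}-f_i ,
\]
and $f$ is unique up to a constant. The differences of $f$ which appear here are those along the arrows of $Q$. Hence $\Sigma_{(sn,sn)}$ is the set of lattice points in the $s$-th dilate of the polar dual of $\Root(Q)$. This polytope is cut out by a totally unimodular system, so it has the integer decomposition property; see \cite[Section~5.3]{RW}.
\end{proof}

\subsection{The case that $(n,k)$ is not admissible}

\begin{proposition}\label{p:nonadm}
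Suppose that $g=\gcd(2k-1,n)>1$, and let $h=n/g$. If $h=1$ then $Y(\F_Q)=\PP^{n-1}$. If $h=2$ then $Y(\F_Q)$ is a complete intersection of $g$ quadrics in $\PP^{3g-1}$. If $h\ge3$ then $Y(\F_Q)$ is not smoothable.
\end{proposition}

\begin{proof}
Group the vertices of $Q$ into $g\geq3$ layers according to their residues modulo $g$. Every arrow adds the unit $k$ to the residue, so the layers are arranged cyclically. The difference $2k-1$ of the two steps generates $g\Z/n\Z$. Hence the $2h$ arrows from one layer to the next form a single cycle with alternating orientations.

If $h=1$, then $Q$ is an oriented $n$-cycle with doubled arrows, which gives $\PP^{n-1}$.

If $h=2$, then consecutive layers are completely joined. Unroll $Q$ to a periodic poset with layers indexed by $\Z$. Adding the layer number to $f$ identifies the polar polytope with $g$ times the polytope of order-preserving functions which increase by $1$ over a period, modulo constants. This smaller polytope has the integer decomposition property. Its lattice points are the proper nonempty filters of the poset, up to translation. For each $a\in\Z/g$ there are two filters $u_a,v_a$ which split layer $a$, and one filter $w_a$ which begins just above it. Thus $Y(\F_Q)$ lies in the subscheme of $\PP^{3g-1}$ defined by the equations $u_av_a=w_{a-1}w_a$. This subscheme is integral of dimension $2g-1=n-1$, so the two agree.

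Let $h\ge3$. Choose a function which is constant on layers, drops by $1$ from one layer to the next, and rises by $1/(g-1)$ at every other step. It shows that the $2h$ arrows between two consecutive layers span a face of $\Root(Q)$. The only linear relation among them comes from the alternating cycle. The corresponding open subset of $Y(\F_Q)$ is therefore a torus times the affine cone over the Segre variety $\PP^{h-1}\times\PP^{h-1}$. This cone is an isolated Gorenstein toric singularity of dimension at least five, so it is rigid \cite{Al}. Hence the singularity persists in every deformation.
\end{proof}

\section{Stable pairs on an elliptic curve}\label{s:pairs}

\subsection{An elliptic scroll}
Recall from \cite{At} that in coprime rank and degree there is exactly one stable bundle on $E$ with a given determinant. We have
\[
\chi(A,B)=\rk A\deg B-\rk B\deg A ,
\]
and this equals $\dim\Hom(A,B)$ if $A$ and $B$ are semistable with $\mu(A)<\mu(B)$.

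Let $U$ be the stable bundle of rank $k$ with our fixed determinant of degree $n$. Let $V'$ be a stable bundle of rank $k'$ and degree $n'$. By \eqref{e:Farey} there is a nonzero map $V'\to U$, unique up to a scalar. It is injective, because no fraction strictly between $n'/k'$ and $n/k$ has denominator at most $k'$.

\begin{definition}
Let $Z\subset\PP H^0(U)=\PP^{n-1}$ be the union of the linear spaces $\PP H^0(V')$, as $\det V'$ runs over $\Pic^{n'}E$. For $\delta=(m,l)\in\Lambda$, let $R_\delta$ be the space of polynomials $P$ of degree $m$ on $H^0(U)$ with $\ord_ZP\ge j(\delta)$. Here $\ord_Z$ is the multiplicity at a general point of $Z$.
\end{definition}

\subsection{The moduli space in codimension one}
In the rest of this section $(n,k)$ is admissible, $\tau=2n/(2k-1)$, and $X=X_{n,k}(E)$. The denominator of $\tau$ exceeds $k$. So equality never occurs in Definition~\ref{def:stable}, and stability is unchanged when $\tau$ is perturbed slightly. For such parameters $X$ is a projective fine moduli space \cite{HL}, and its construction by geometric invariant theory works in families.

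Let $\mathcal P$ be the stack of pairs of rank $k$, with our fixed determinant, which satisfy condition (1) of Definition~\ref{def:stable}. Since $\tau(k-1)<n$, every nonzero quotient bundle of such a $V$ has positive degree. Hence $H^1(V)=0$ and $h^0(V)=n$. It follows that $\mathcal P$ is smooth over the stack of bundles, and is itself smooth and irreducible of dimension $n-1$. It contains $X$ as an open substack. The same argument shows that the spaces $X_{n,k}(E)$ form a smooth family as $E$ varies.

\begin{lemma}\label{l:codim}
The complement of $X$ in $\mathcal P$ has codimension at least two.
\end{lemma}

\begin{proof}
Translations act transitively on $\Pic^nE$, so we may count dimensions with the determinant left free. Then $\mathcal P$ has dimension $n$.

Suppose $(V,\phi)$ violates condition (2), and choose a violating subbundle $W$ of minimal rank. A nonzero map $W\to\OO$ cannot kill $\phi$, since its kernel would be a smaller violating subbundle. So $h^1(W)=\dim\Hom(W,\OO)\le1$, and therefore $\deg W\ge0$.

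Let $r$ and $d\geq1$ be the rank and degree of $V/W$, and put $b=\chi(W,V/W)=kd-nr$. The stack of bundles of given rank and degree is irreducible of dimension $0$. The stack of extensions of $V/W$ by $W$ is smooth of relative dimension $b$ over the product of two such stacks. A general bundle of nonnegative degree has $h^1=0$. So $h^0(W)=n-d$ except in positive codimension, where $h^0(W)=n-d+1$ for the bundles under consideration. Our pairs therefore form a family of dimension at most $b+n-d$, that is, of codimension at least $d-b$.

The inequality $d/r<\tau$ is equivalent to $d>2b$. Moreover $b\ne0$, as $k$ and $n$ are coprime. If $b\ge1$ then $d-b\ge b+1\ge2$, and if $b\le-1$ then $d-b\ge d+1\ge2$.
\end{proof}

\begin{proposition}\label{p:Cox}
There is an isomorphism $\Pic X\cong\Lambda$ under which $H^0(X,\delta)=R_\delta$ and $-K_X=(n,n)$.
\end{proposition}

\begin{proof}
The open part of $\mathcal P$ on which $V$ is stable is $\PP H^0(U)$. In genus one, the Harder--Narasimhan stratum with graded pieces $V_1,V_2,\dots$ of decreasing slopes has codimension $\sum_{a<b}\chi(V_b,V_a)$ \cite{AB}. By \eqref{e:Farey}, there is exactly one stratum of codimension one. It consists of the bundles $V'\oplus V''$, where $V'$ and $V''$ are stable of ranks $k',k''$ and degrees $n',n''$. These bundles satisfy condition (1), because $n''/k''<\tau$ is equivalent to $n''>2$.

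By Lemma~\ref{l:codim} they give a prime divisor $\Delta\subset X$, and $X\setminus\Delta$ is isomorphic in codimension one to $\PP^{n-1}$. Hence $\Pic X=\Z H\oplus\Z\Delta$, where $H$ is the pullback of the hyperplane class.

We claim that the valuation defined by $\Delta$ is $\ord_Z$. The space $\Ext^1(V'',V')$ is one-dimensional. Let $V_\epsilon$ be the extension whose class is $\epsilon$ times a generator. Together with the parameter $\det V'$, this is a versal deformation of $V'\oplus V''$ with fixed determinant. In particular, for general $V'$ the nonsplit extension is $U$, and $V_\epsilon$ is its pullback along $\epsilon\colon V''\to V''$. Choose a splitting $H^0(U)=H^0(V')\oplus H^0(V'')$. The natural map $V_\epsilon\to U$, which is an isomorphism for $\epsilon\ne0$, acts on sections by
\[
(\phi',\phi'')\longmapsto\phi'+\epsilon\phi'' .
\]
So the order of a polynomial $P$ along $\Delta$ is the order in $\epsilon$ of $P(\phi'+\epsilon\phi'')$ for general $V',\phi',\phi''$. This is the multiplicity of $P$ along a general $\PP H^0(V')$, which proves the claim.

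It follows that $H^0(X,mH-j(\delta)\Delta)=R_\delta$. The divisor $\Delta$ dominates $\Pic^{n'}E$, so it is not rational. Thus $Z$ is not a single linear space. It therefore has dimension $n'$ and codimension $p$, and $-K_X=nH-(p-1)\Delta$. This class corresponds to $\delta=(n,n)$.
\end{proof}

\subsection{The Fano property}
The following proof adapts Xiao's use of Harder--Narasimhan filtrations \cite{Xi}.

\begin{proposition}\label{p:Fano}
The variety $X$ is a Fano manifold of dimension $n-1$ and Picard rank two.
\end{proposition}

\begin{proof}
It remains to show that $-K_X$ is ample. Let $(\V,\Phi)$ be the universal pair, and let $\pi\colon X\times E\to X$ be the projection. Define numerical divisor classes $e=c_1(\V|_{X\times\{z\}})$ and $a=c_1(\pi_*\V)$. By Grothendieck--Riemann--Roch,
\[
-K_X=c_1(R\pi_*\V)-c_1(R\pi_*\End\V)=a-(2ka-2ne)=(2k-1)(\tau e-a).
\]
Let $U^\flat$ be stable of rank $k$ and degree $n$, with a determinant different from ours. The locus where $\Hom(V,U^\flat)\ne0$ is a determinantal divisor of class $ne-ka$, and it is supported on $\Delta$. This nonzero class has degree $0$ on a general line of $\PP^{n-1}$, while $e$ has degree $k$. So $e$ and $a$ are linearly independent. We show that $\tau e-a$ is nef. The argument applies equally to all nearby values of $\tau$, so $-K_X$ then lies in the interior of the nef cone.

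Pull everything back to a smooth projective curve $C\to X$, and regard $e$ and $a$ as integers. Fix $o\in E$. The bundle $\HH=\pi_*(\V(o))$ on $C$ has rank $n+k$ and degree $a+e$. For $\lambda\in\R$, let $\HH_\lambda$ be the part of its Harder--Narasimhan filtration with slopes at least $\lambda$, and let $h(\lambda)$ be its rank. Over a general point of $C$, let $W_\lambda\subseteq V$ be the smallest subbundle such that $H^0(W_\lambda(o))$ contains the fibre of $\HH_\lambda$. Let $r(\lambda)$ be its rank.

All Harder--Narasimhan slopes of $W_\lambda(o)$ are less than $\tau+1$. Hence
\begin{equation}\label{e:pos}
h(\lambda)\le h^0(W_\lambda(o))\le(\tau+1)\,r(\lambda).
\end{equation}
If $\lambda\le0$, then $\HH_\lambda$ contains the global section $\Phi$, so $\phi$ is a section of $W_\lambda$. It lies in the part $W^+\subseteq W_\lambda$ with nonnegative slopes. We have $h^0(W_\lambda(o))\le\deg W^++r(\lambda)$, and condition (2) gives $\deg W^+\le n-\tau(k-r(\lambda))$. Therefore
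\begin{equation}\label{e:neg}
n+k-h(\lambda)\ge(\tau+1)(k-r(\lambda))\qquad\text{for }\lambda\le0 .
\end{equation}
For general $z\in E$, the image of $\HH_\lambda$ in $\V|_{C\times\{z\}}$ has rank $r(\lambda)$, and it lies in the part with slopes at least $\lambda$. Combining this with \eqref{e:pos} and \eqref{e:neg}, we obtain
\begin{align*}
a+e&=\int_0^\infty h(\lambda)\,d\lambda-\int_{-\infty}^0(n+k-h(\lambda))\,d\lambda\\
&\le(\tau+1)\Bigl(\int_0^\infty r(\lambda)\,d\lambda-\int_{-\infty}^0(k-r(\lambda))\,d\lambda\Bigr)\le(\tau+1)e .
\end{align*}
Thus $\tau e-a\ge0$.
\end{proof}

\section{Determinants of theta functions}\label{s:theta}

In this section $E=E_q$ with $0<q<1$, and we write $Z(q)$ and $R_\delta(q)$ to show the dependence on $q$. We prove that $R_\delta(q)$ tends to the span of the monomials $x^c$, $c\in\Sigma_\delta$. Admissibility is not needed here.

\subsection{Background on theta bases}
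We use the following form of the theta addition formulas, due to Polishchuk and Zaslow \cite{PZ}. Consider lines in $\R^2$ up to translation by $\Z^2$.
\begin{itemize}
\item A line of slope $d/r$, with $r>0$ and $\gcd(r,d)=1$, determines a stable bundle of rank $r$ and degree $d$ on $E_q$. Distinct lines give non-isomorphic bundles, and the horizontal axis gives $\OO$.
\item For two lines of increasing slopes, the space of homomorphisms has a basis indexed by their intersection points in $\R^2/\Z^2$.
\item For three lines of increasing slopes, the structure constants of composition are the sums $\sum q^{\operatorname{area}(T)}$. Here $T$ runs over the possibly degenerate triangles in $\R^2$, modulo $\Z^2$, with sides on the three lines and vertices over the three given points.
\end{itemize}

We use coordinates $(u,v)$ on $\R^2$. After a translation of $E$, the bundle $U$ corresponds to the lines $nu-kv\in\Z$. Let $\theta_i\in H^0(U)$, for $i\in\Z/n$, be the basis vector at the point $(i/n,0)$. Let $x_i$ be the dual coordinates.

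\subsection{The limit of the scroll}

\begin{lemma}\label{l:upper}
For each $\delta\in\Lambda$ we have $\dim R_\delta(q)\le|\Sigma_\delta|$ for all $q$ outside a discrete subset of $(0,1)$.
\end{lemma}

\begin{proof}
For $\vartheta\in\R$, let $V'_\vartheta$ be the bundle of the lines $n'u-k'v\in\Z-\vartheta/n$. Its basis sections sit at the points $((b-\vartheta/n)/n',0)$ with $b\in\Z/n'$. By \eqref{e:Farey}, a triangle for $\OO\to V'_\vartheta\to U$ with horizontal side of length $w$ has area $nn'w^2/2$. So $H^0(V'_\vartheta)\subset H^0(U)$ is spanned by the vectors
\begin{equation}\label{e:scroll}
\sum_{i\in\Z}q^{(nb-n'i-\vartheta)^2/2nn'}\,\theta_i,\qquad b=0,\dots,n'-1 .
\end{equation}
These subspaces are Zariski dense in the cone over $Z(q)$. Hence $R_\delta(q)$ is defined by linear equations which are real analytic in $q$, and its dimension is minimal outside a discrete set. It is therefore enough to prove the bound for all sufficiently small $q$.

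Put $s=nb-n'i$. For fixed $b$, this number runs over a residue class modulo $n'$, and each class occurs for one $b$. By \eqref{e:Farey} we have $i\equiv sk \bmod n$. Given $\lambda>0$, choose $\vartheta=\vartheta(q)$ so that $q^{(n'-2\vartheta)/2n}=\lambda$. Then $\vartheta\to n'/2$ as $q\to0$, so the dominant terms in \eqref{e:scroll} are those with $0\le s\le n'$. Hence $H^0(V'_\vartheta)$ tends to the span of
\[
\theta_0+\lambda\theta_{n'k},\quad\theta_k,\quad\dots,\quad\theta_{(n'-1)k}.
\]
As $\lambda$ varies, these limits are Zariski dense in the coordinate subspace where $x_{sk}=0$ for the $p$ values $s=n'+1,\dots,n-1$. Replacing $\vartheta$ by $\vartheta-n'$ shifts all indices by $1$. So limits of points of $Z(q)$ are Zariski dense in each of the subspaces
\[
Z_i=\{x_{i+k}=x_{i+2k}=\dots=x_{i+pk}=0\},\qquad i\in\Z/n .
\]
By semicontinuity of multiplicity, any limit of polynomials in $R_\delta(q)$ as $q\to0$ has multiplicity at least $j(\delta)$ along every $Z_i$. This means that its monomials satisfy \eqref{e:window}. The bound now follows from Lemma~\ref{l:window} and the compactness of Grassmannians.
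\end{proof}

\subsection{The determinant of a cycle}

\begin{proposition}\label{p:det}
Let $\gamma$ be a simple oriented cycle in $Q^\vee$, of class $\delta=(m,l)$. There is a polynomial $P_\gamma(q)\in R_\delta(q)$, whose coefficients are convergent power series in a root of $q$, such that $P_\gamma(0)=x^\gamma$.
\end{proposition}

\begin{proof}
If $m=0$ then $\gamma$ consists of all the vertical arrows. In this case $j(\delta)=-1$ and we take $P_\gamma=1$, the empty determinant. Now let $m\ge1$, and put
\[
D=m+l,\qquad r=(kD-m)/n>0 .
\]
The map $(m,l)\mapsto(r,D)$ is an isomorphism $\Lambda\to\Z^2$. Since $\gamma$ is a simple closed curve on the torus and its class is nonzero, that class is primitive. So $\gcd(r,D)=1$.

Let $F$ be any stable bundle of rank $r$ and degree $D$. Then $\dim\Hom(U,F)=kD-nr=m$. A section $\phi=\sum x_i\theta_i$ defines, by composition, a map
\[
M(\phi)\colon\Hom(U,F)\longrightarrow H^0(F).
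\]
Its maximal minors are polynomials of degree $m$ in $\phi$. If $\phi\in H^0(V')$, then the kernel of $M(\phi)$ contains $\Hom(U/V',F)$. This space has dimension at least
\[
k''D-n''r=(n''m-D)/n=j(\delta).
\]
Hence all maximal minors of $M$ lie in $R_\delta(q)$.

We now choose $F$ and the minor. Traverse $\gamma$ periodically, and let $i_a$, for $a\in\Z$, be the tail of the $a$-th horizontal arrow. Choose $b_0\in\Z$ with $kb_0\equiv i_0$. Define $b_a$ by requiring that $b_{a+1}-b_a-1$ be the number of vertical arrows between the $a$-th horizontal arrow and the next one. The sequence $b_a$ is strictly increasing, and
\[
b_{a+m}=b_a+D,\qquad i_a\equiv kb_a-a \bmod n .
\]
Let $\beta$ be the mean value of the periodic sequence $b_a-Da/m$. We take $F$ to be the bundle of the line of slope $D/r$ which meets $nu-kv=0$ at height $\beta$.

This line meets $nu-kv=-a$ at height $Da/m+\beta$. These points, with $a$ taken modulo $m$, index the basis of $\Hom(U,F)$. Its points of integer height $b$, with $b$ taken modulo $D$, index the basis of $H^0(F)$. The triangle determined by $a$ and $b$ has third vertex $((kb-a)/n,\,b)$. Its area is $\kappa(b-Da/m-\beta)^2$, where $\kappa=m/2nD$. The entries of $M$ are therefore
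\[
M_{a,b}=\sum_{b'\equiv b\bmod D}q^{\kappa(b'-Da/m-\beta)^2}x_{kb'-a}.
\]
The minor with $0\le a<m$ and $b=b_0,\dots,b_{m-1}$ expands as
\[
\sum_\sigma\pm\, q^{\kappa\,\mathcal E(\sigma)}\prod_{a=0}^{m-1}x_{kb_{\sigma(a)}-a},
\qquad \mathcal E(\sigma)=\sum_{a=0}^{m-1}\Bigl(b_{\sigma(a)}-\frac{Da}m-\beta\Bigr)^2 .
\]
Here $\sigma$ runs over the bijections of $\Z$ with $\sigma(a+m)=\sigma(a)+m$. The exponents are rational numbers with bounded denominators, and only finitely many terms lie below any given bound.

We claim that the identity is the unique minimizer of $\mathcal E$. If $\sigma(a)>\sigma(a+1)$, then exchanging these two values periodically lowers $\mathcal E$ by $2(D/m)(b_{\sigma(a)}-b_{\sigma(a+1)})>0$. So a minimizer is a shift $\sigma(a)=a+s$. By the choice of $\beta$, such a shift has $\mathcal E(\sigma)=\mathcal E(\mathrm{id})+D^2s^2/m$. This proves the claim.

The term of the identity is $\prod x_{i_a}=x^\gamma$. We obtain $P_\gamma$ by dividing the minor by $q^{\kappa\mathcal E(\mathrm{id})}$.
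\end{proof}

Every circulation $c$ is a sum of simple oriented cycles. We fix one such decomposition, and let $P_c$ be the product of the corresponding polynomials $P_\gamma$. Then $P_c(0)=x^c$.

\begin{theorem}\label{t:sagbi}
For all $q\in(0,1)$ outside a countable set, and all $\delta\in\Lambda$, the polynomials $P_c(q)$ with $c\in\Sigma_\delta$ form a basis of $R_\delta(q)$.
\end{theorem}

\begin{proof}
These polynomials lie in $R_\delta(q)$ by Proposition~\ref{p:det}. At $q=0$ they are distinct monomials, so they are linearly independent outside a discrete set. Now apply Lemma~\ref{l:upper}, and take the union of the exceptional sets over all $\delta$.
\end{proof}

\begin{example}
Let $k=n-1$. Then $n'=1$, and \eqref{e:scroll} shows that $Z$ is an elliptic normal curve of degree $n$. For very general $q$, the space of forms of degree $m$ with multiplicity at least $j$ along $Z$ therefore has dimension
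\[
\#\bigl\{\xi\in\Z_{\ge0}^{\Z/n}\ \big|\ \textstyle\sum\xi_i=m,\ \ \xi_i+\xi_{i+1}\le m-j\text{ for all }i\bigr\}.
\]
The same count appears in physics as the thin torus rule for Read--Rezayi states \cite{ABKW}.
\end{example}

\section{Applications to toric degenerations and mirror symmetry}\label{s:applications}

\subsection{Smoothing the toric variety $Y(\F_Q)$}
Choose $N$ so that the coefficients of all the $P_\gamma$ lie in the ring $\C\{t\}$ of convergent power series in $t=q^{1/N}$. Let $A=\bigoplus_sA_s$ be the graded $\C\{t\}$-algebra generated in degree one by the polynomials $P_c$ with $c\in\Sigma_{(n,n)}$.

\begin{theorem}\label{t:family}
Let $(n,k)$ be admissible. Then $\operatorname{Proj}A$ defines a flat projective family $\X$ over a small disc, with the properties stated in Theorem~\ref{thm:A}. Its polarization is the relative anticanonical bundle.
\end{theorem}

\begin{proof}
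By Lemma~\ref{l:toric}, for each $c\in\Sigma_{(sn,sn)}$ we can choose a product of $s$ generators of $A$ which reduces to $x^c$ at $t=0$. By Theorem~\ref{t:sagbi}, the rank of $A_s$ is at most $|\Sigma_{(sn,sn)}|$. So these products span $A_s$ over the fraction field of $\C\{t\}$. Their reductions are linearly independent polynomials, so they form a basis of $A_s$ over $\C\{t\}$. Thus $A$ is flat, and $A/tA$ is the anticanonical ring of $Y(\F_Q)$.

The finitely many equations of $\operatorname{Proj}A$ converge on a disc. After shrinking the disc they define a flat family $\X$ with $\X_0=Y(\F_Q)$. For $t>0$ outside a countable set, the products above specialize to a basis of $R_{(sn,sn)}(t^N)$ for every $s$. By Propositions~\ref{p:Cox} and~\ref{p:Fano}, the sections $P_c$ then embed $X_{n,k}(E_{t^N})$ as a closed subscheme of $\X_t$. The two have the same Hilbert polynomial, so they are equal.

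The singular fibres lie over a proper analytic subset of the disc, so after shrinking again all fibres with $t\ne0$ are smooth. Finally, $\OO(1)$ is anticanonical on the Gorenstein variety $\X_0$, and $H^1(\X_0,\OO)=0$. Hence it is anticanonical near $t=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. Together with Proposition~\ref{p:nonadm}, it also proves Theorem~\ref{thm:D}.

\begin{corollary}
Let $n$ be prime and let $a,b\in\Z/n$ be distinct and nonzero. If $Q$ is the quiver with arrows $i\to i+a$ and $i\to i+b$, then $Y(\F_Q)$ is smoothable.
\end{corollary}

\begin{proof}
If $a+b\ne0$, we rescale the vertices so that $a+b=1$. Then $Q=Q_{n,k}$ with $(n,k)$ admissible. If $a+b=0$, then $Q$ is a bidirected odd cycle. The arrows of a facet admit a grading, so they form a tree, and $Y(\F_Q)$ is already smooth.
\end{proof}

\subsection{The mirror theorem}\label{s:mirror}
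The \emph{disc potential} $W_L$ of a monotone Lagrangian torus $L\subset X$ counts the holomorphic discs of Maslov index two through a point of $L$, weighted by the monomials of their boundary classes. Tonkonog \cite{To} proved that $d!\,\langle\psi^{d-2}\mathrm{pt}\rangle_d$ is the constant term of $W_L^d$.

The computation of $W_L$ from a toric degeneration with a small resolution is due to Nishinou, Nohara and Ueda \cite{NNU}; see also \cite{GM,BGM}. Such a resolution exists here by \cite[Theorem~E]{RW}. We recall the argument in our setting, where terminality makes it short.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The manifolds $X_{n,k}(E)$ are all deformation equivalent as Fano manifolds. So we may work with a fibre $\X_t$ for small $t>0$. Give $\OO(1)$ the Fubini--Study metric for which the sections $P_c$ are orthonormal, and let $\omega$ be its first Chern form. The section $\rho=P_{\mathbf 1}$ cuts out the toric boundary of $Y=\X_0$. Its norm on $Y$ is maximal along a single orbit $L_0$ of the compact torus. Symplectic parallel transport carries $L_0$ to a Lagrangian torus $L_t\subset\X_t$.

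The connection form in the trivialization $\rho$ vanishes on $L_0$, and it is closed on the union of the $L_t$. So it is exact on $L_t$. Hence the area of a disc with boundary on $L_t$ is its intersection number with $\{\rho=0\}$. The volume form $1/\rho$ has constant phase on $L_0$, so the Maslov index is twice this number. Thus $L_t$ is monotone, and discs of Maslov index two have area one.

As $t\to0$, such discs converge along subsequences to stable discs of area one in $Y$, with boundary on $L_0$. Every nonconstant component has positive integral area. A sphere which meets the open torus has area at least two, since it meets the toric boundary at least twice. So the limit is a single disc, which meets the boundary once, with multiplicity one.

The orders of the characters at this intersection point define a lattice point on the boundary of $\Root(Q)$. Since $\Root(Q)$ is terminal \cite[Theorem~A]{RW}, this lattice point is a vertex. The limit is therefore the standard disc of that vertex, inside a smooth chart $\C\times(\C^*)^{n-2}$. These discs are Fredholm regular, and for each vertex exactly one of them passes through a given point of $L_0$, with sign $+1$ \cite{CO}. By regularity, each of them deforms uniquely to $\X_t$. Hence $W_{L_t}=S_Q$, and Tonkonog's theorem gives the first equality.

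A product of monomials of $S_Q$ is constant exactly when its multiplicities form a circulation on $Q$. The second equality now follows from the multinomial theorem.
\end{proof}

\end{document}
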